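\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defrmks}[thm]{Definition and Remarks}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[PERFECT CLOSURES AND PARTIALLY AMPLE LINE BUNDLES]{PERFECT CLOSURES AND
PARTIALLY AMPLE LINE BUNDLES IN PRIME CHARACTERISTIC}
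\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are three standard definitions of $q$-ampleness for a line bundle on a
projective variety: naive $q$-ampleness, uniform $q$-ampleness and
$q$-T-ampleness. B. Totaro proved that they agree in characteristic zero. This
paper settles the question of whether they agree in characteristic $p>0$. The
first two are equivalent on every projective scheme, and define a Zariski open
condition in flat families of characteristic $p$. The third is strictly
weaker: for every prime $p$, there are counterexamples on smooth $n$-folds
precisely when $1\leq q\leq n-2$. For large $p$, a $1$-T-ample line bundle on a
smooth $n$-fold can even fail to be naively $q$-ample for all $q<n/2$. The
examples also show that naive $q$-ampleness in characteristic zero can be lost
on reduction modulo every prime.

The comparison is made by means of the perfect closure of the scheme.
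Vanishing of cohomology there determines an open subset of the
N\'eron--Severi space that is stable under multiplication by $p$ but need not
be a cone. A line bundle is $q$-T-ample when its ray meets this set, and
naively $q$-ample when its ray is contained in it.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}
\label{in}

Let $X$ be a projective scheme of dimension $n$ over a field, with a very ample
line bundle $\cO(1)$, and let $q\geq 0$ be an integer. We call a coherent sheaf
$M$ {\em $q$-acyclic\/} if $H^i(X,M)=0$ for all $i>q$. Serre's criterion for
ampleness, and the vanishing theorem of A. Andreotti and H. Grauert \cite{AG},
have led to three notions of partial ampleness for a line bundle $L$ on $X$.

First, $L$ is {\em naively $q$-ample\/} if, for each coherent sheaf $M$, the
sheaf $M\otimes L^m$ is $q$-acyclic for all $m\gg0$. Second, following
J.-P. Demailly, T. Peternell and M. Schneider \cite{DPS}, $L$ is {\em uniformly
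$q$-ample\/} if there is $\lambda>0$ such that $L^m(-j)$ is $q$-acyclic whenever
$j\geq1$ and $m\geq\lambda j$. Third, following B. Totaro \cite[\S6]{Tot}, $L$ is
{\em $q$-T-ample\/} if, for some $m\geq1$,
\begin{equation}
\label{T}
H^{q+j}\big(X,L^m(-n-j)\big)=0\quad\mbox{for all }j\geq1.
\end{equation}
In this last definition, $H^0(X,\cO_X)$ is assumed to be a field and $\cO(1)$ is
assumed to be Koszul-ample in the sense of \cite[\S1]{Tot}, as every
sufficiently high power of an ample line bundle on a variety is.

Uniform $q$-ampleness implies naive $q$-ampleness, which implies
$q$-T-ampleness. The main theorem of \cite{Tot} is that the three notions are
equivalent in characteristic zero. It replaces an infinite list of vanishing
conditions by a finite one, and it implies that, in characteristic zero,
$q$-ampleness is a numerical property and is open in families. Totaro's proof
combines information from reductions modulo many different primes, and so does
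not apply over a field of positive characteristic. Whether the three notions
agree over such a field is recorded as an open question by D. Greb and
A. K\"uronya \cite[Remark 2.7]{GK}. The purpose of this paper is to answer it.

Suppose that the characteristic is $p>0$. On the perfect closure $X^\infty$ of
$X$, the line bundles $L$ and $L^p$ have isomorphic cohomology groups. In
\S\ref{pc} we consider the open subset $U_q$ of the real N\'eron--Severi space
on which the cohomology of $X^\infty$ vanishes in degrees above $q$. It
satisfies $pU_q=U_q$. The main result of that section, Theorem \ref{pc.5},
shows that vanishing on $X^\infty$ descends to $X$, uniformly on compact subsets
of $U_q$, and without any hypothesis on the singularities of $X$.

In \S\ref{cp} we deduce that $L$ is $q$-T-ample if and only if the ray
$\RR_{>0}[L]$ {\em meets\/} $U_q$, while each of the other two conditions holds
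if and only if this ray {\em lies in\/} $U_q$. Thus naive and uniform
$q$-ampleness are equivalent on every projective scheme of characteristic $p$.
Theorem \ref{cp.2} also gives a finite test for them, in which the single
exponent $m$ of \eqref{T} is replaced by all the exponents in a range
$N\leq m<pN$. Openness in flat families of characteristic $p$ follows
(Corollary \ref{cp.3}).

The remaining part of the question is therefore whether $U_q$ is a cone. In
\S\ref{fv} and \S\ref{ex} we show that it need not be. Theorem \ref{ex.1}
provides, whenever $1\leq q\leq n-2$, a line bundle on a smooth projective
scheme of relative dimension $n$ over $\Z$ which is naively $q$-ample in
characteristic zero, $q$-T-ample modulo every prime, and naively $q$-ample
modulo no prime. On smooth varieties there are no counterexamples for other
values of $q$ (Proposition \ref{cp.4}). The discrepancy can be large: by Theorem
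\ref{ex.3}, for $p\gg0$ there is a $q$-T-ample line bundle on a smooth $n$-fold
which is not naively $q'$-ample for any $q'<n-\lfloor n/(q+1)\rfloor$.

The closest earlier results in characteristic $p$ are the vanishing theorems of
D. Arapura \cite[Theorem 5.4]{Ara06} and Totaro \cite[Theorem 5.1]{Tot} for the
powers $L^{p^e}$. Proposition \ref{pc.2}(i) below is a variant of these. We use
Arapura's resolutions of regular sheaves \cite[\S3]{Ara04}, and the observation,
found in D. S. Keeler's \cite[Lemma 3.2]{Kee08}, that direct images under
Frobenius have bounded regularity. Our examples rest on the failure of Bott's
theorem in characteristic $p$. For the flag threefold, the vanishing and
non-vanishing statements that we need are contained in work of W. L. Griffith
\cite{Gri}; this has been extended to incidence varieties by Z. Gao and
C. Raicu \cite{GR}, who also use truncation by Frobenius. We give direct proofs.
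J. C. Ottem \cite{Ott} has used the flag threefold to show that Kodaira-type
vanishing fails for $q$-ample line bundles in characteristic zero.

\section{\sc Regularity and Frobenius amplitude}
\label{rg}

In this section, $X$ is a projective scheme of dimension $n\geq1$ over a field
$k$, and $\cO(1)$ is very ample. A coherent sheaf $G$ is {\em $a$-regular\/} if
$H^i(X,G(a-i))=0$ for all $i>0$. By Mumford's theorem \cite[\S1.8]{Laz}, such a
sheaf is $(a+1)$-regular, $G(a)$ is globally generated, and
$H^0(G(a))\otimes H^0(\cO(t))\to H^0(G(a+t))$ is surjective for all $t\geq0$.

\begin{ntn}
\label{rg.1}
Fix an integer $c\geq1$ for which $\cO_X$ is $c$-regular, and set
$$J:=n+1+nc.$$
We write $N^1(X)$ for the finite-dimensional real vector space of $\RR$-Cartier
classes modulo numerical equivalence, $[L]$ for the class of a line bundle $L$,
and $h$ for $[\cO(1)]$.
\end{ntn}

The following is essentially \cite[Corollary 3.2]{Ara04}, which is stated for
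varieties.

\begin{lem}
\label{rg.2}
Let $G$ be $a$-regular. There is an exact sequence
$E_n\to\cdots\to E_0\to G\to0$ in which $E_u$ is a finite direct sum of copies of
$\cO(-a-uc)$. If $E_\bullet$ denotes the complex $E_n\to\cdots\to E_0$, in degrees
$-n,\ldots,0$, then the natural map
$$\HH^i(X,L\otimes E_\bullet)\lra H^i(X,L\otimes G)$$
is bijective for every line bundle $L$ and every $i>0$. In particular,
$L\otimes G$ is $q$-acyclic if $L(-a-uc)$ is $q$-acyclic for $u=0,\ldots,n$.
\end{lem}

\begin{proof}
We may assume that $a=0$. Let $G'$ be the kernel of the surjection
$H^0(G)\otimes\cO_X\to G$. Then $H^1(G'(c-1))=0$, since $H^1(\cO(c-1))=0$ and
$H^0(G)\otimes H^0(\cO(c-1))\to H^0(G(c-1))$ is surjective. For $i\geq2$ we have
$H^i(G'(c-i))=0$, since $H^{i-1}(G(c-i))$ and $H^i(\cO(c-i))$ vanish. Thus $G'$
is $c$-regular, and repetition gives the sequence.

Let $Z$ be the kernel of $E_n\to E_{n-1}$. The displayed map lies in an exact
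sequence between $H^{i+n}(L\otimes Z)$ and $H^{i+n+1}(L\otimes Z)$, and both
are zero. The last claim follows because $\HH^i(L\otimes E_\bullet)$ has a
filtration whose factors are subquotients of the groups
$H^{i+u}(L\otimes E_u)$, $0\leq u\leq n$.
\end{proof}

\begin{defrmks}
\label{rg.3}
Suppose that $k$ has characteristic $p>0$. Following Arapura \cite{Ara04}, we
say that $L$ has {\em Frobenius amplitude\/} at most $q$, and write
$\phi(L)\leq q$, if, for each coherent $M$, the sheaf $M\otimes L^{p^e}$ is
$q$-acyclic for all $e\gg0$.
\begin{enumerate}
\item By Lemma \ref{rg.2}, it is enough to test this condition on the sheaves
$M=\cO(-j)$ with $j\geq1$. The same is true of naive $q$-ampleness, in any
characteristic. Hence neither condition is affected by extension of $k$, and
uniform $q$-ampleness implies naive $q$-ampleness.
\item Suppose that $H^0(X,\cO_X)$ is a field and $\cO(1)$ is Koszul-ample.
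Totaro's \cite[Theorem 5.1]{Tot} states that, if \eqref{T} holds, then
$M\otimes L^{mp^e}$ is $q$-acyclic for every $p^e$-regular $M$. Thus \eqref{T}
implies that $\phi(L^m)\leq q$. Conversely, if $\phi(L^m)\leq q$, then \eqref{T}
holds with $mp^e$ in place of $m$, for $e\gg0$. Therefore
$$L\mbox{ is $q$-T-ample}\iff\phi(L^m)\leq q\mbox{ for some }m\geq1.$$
We take this as the meaning of $q$-T-ampleness on an arbitrary projective
scheme of characteristic $p$.
\end{enumerate}
\end{defrmks}

We shall also need Fujita's vanishing theorem (\cite{Fuj}; see also
\cite[Theorem 1.5]{Kee03}), which holds in every characteristic.

\begin{thm}
\label{rg.4}
{\rm (Fujita)} For each coherent sheaf $M$ on $X$, there is an integer $t_0$
such that $H^i(X,M\otimes B(t))=0$ for all $i>0$, all $t\geq t_0$ and all nef
line bundles $B$.
\end{thm}

\section{\sc Vanishing on the perfect closure}
\label{pc}

We keep the notation of \S\ref{rg}, and assume in this section that $k$ is
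algebraically closed of characteristic $p>0$. The absolute Frobenius morphism
$F:X\to X$ is then finite.

\begin{defi}
\label{pc.1}
The {\em perfect closure\/} $X^\infty$ of $X$ (see M. J. Greenberg \cite{Gre}) is
the inverse limit of the system $\cdots\stackrel{F}{\to}X\stackrel{F}{\to}X$. The
pull-back to $X^\infty$ of a line bundle $L$ on $X$ has cohomology
$$H^i(X^\infty,L)=\varinjlim\big(H^i(X,L)\stackrel{F^*}{\lra}H^i(X,L^p)
\stackrel{F^*}{\lra}H^i(X,L^{p^2})\lra\cdots\big).$$
We call $L$ {\em perfectly $q$-acyclic\/} if this group is zero for all $i>q$.
Since the terms of the system are finite-dimensional and the maps are
semilinear, this means that, for $i>q$, each $H^i(X,L^{p^s})$ is killed by some
iterate of $F^*$.
\end{defi}

Part (ii) of the next result turns this nilpotence into vanishing on $X$ itself.

\begin{prop}
\label{pc.2}
Let $L$ be a line bundle on $X$. Suppose either that
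\begin{enumerate}
\item $L(-j)$ is $q$-acyclic for $j=1,\ldots,J$, or that
\item $L(-j)$ is perfectly $q$-acyclic for $j=1,\ldots,J$.
\end{enumerate}
Then there is $e_0$ such that, for every $e\geq e_0$ and every $p^e$-regular
coherent sheaf $M$, the sheaf $M\otimes L^{p^e}$ is $q$-acyclic. In particular,
$\phi(L)\leq q$.
\end{prop}

\begin{proof}
Let $M$ be $p^e$-regular and put $G:=F^e_*M$. By the projection formula,
$$H^i\big(G(n+1-i)\big)\cong H^i\big(M((n+1-i)p^e)\big)=0
\quad\mbox{for }1\leq i\leq n,$$
so that $G$ is $(n+1)$-regular. Let $E_\bullet\to G$ be as in Lemma \ref{rg.2},
with $a=n+1$. Each $E_u$ is a direct sum of copies of some $\cO(-j)$ with
$1\leq j\leq J$. For $i>q$ we have isomorphisms of abelian groups
\begin{equation}
\label{iso}
\HH^i(L\otimes E_\bullet)\stackrel{\cong}{\lra}H^i(L\otimes G)
\stackrel{\cong}{\lra}H^i(L^{p^e}\otimes M).
\end{equation}
In case (i) the first group is zero, and we can take $e_0=0$.

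In case (ii), choose integers $0=s_0<s_1<\cdots<s_{n+1}$ such that the Frobenius
maps
$$H^i\big((L(-j))^{p^{s_v}}\big)\lra H^i\big((L(-j))^{p^{s_{v+1}}}\big)$$
are zero for all $i>q$, $1\leq j\leq J$ and $0\leq v\leq n$. These integers do
not depend on $e$ or $M$. Put $e_0:=s_{n+1}$, and suppose that $e\geq e_0$ and
$i>q$.

Let $C^{(s)}$ be the complex obtained by applying $F^{s*}$ to each term of
$L\otimes E_\bullet$. The hypercohomology spectral sequence gives
$\HH^i(C^{(s)})$ a filtration with $n+1$ factors, which are subquotients of the
groups $H^{i+u}(F^{s*}(L\otimes E_u))$, $0\leq u\leq n$. Frobenius pull-back
respects these spectral sequences. By the choice of the $s_v$, each map
$\HH^i(C^{(s_v)})\to\HH^i(C^{(s_{v+1})})$ is zero on the factors, and so shifts
the filtration by one step. The composite of these $n+1$ maps is therefore zero,
and hence so is $\HH^i(C^{(0)})\to\HH^i(C^{(e)})$.

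On the other hand, the second isomorphism in \eqref{iso} is pull-back by $F^e$
followed by the map induced by the counit $F^{e*}G\to M$. By naturality, the
composite isomorphism \eqref{iso} factors as
$$\HH^i(C^{(0)})\lra\HH^i(C^{(e)})\lra H^i(L^{p^e}\otimes F^{e*}G)
\lra H^i(L^{p^e}\otimes M).$$
Therefore $H^i(L^{p^e}\otimes M)=0$. The final claim holds because a fixed
coherent sheaf is $p^e$-regular for all $e\gg0$.
\end{proof}

\begin{defi}
\label{pc.3}
Let $U_q=U_q(X)$ be the union of all open subsets $W$ of $N^1(X)$ with the
following property: every line bundle $N$ on $X$ such that $[N]\in p^sW$ for some
$s\in\Z$ is perfectly $q$-acyclic. Then $U_q$ is open, it has this property
itself, and $pU_q=U_q$.
\end{defi}

\begin{lem}
\label{pc.4}
Suppose that $L$ satisfies\/ {\rm \ref{pc.2}(i)} or\/ {\rm \ref{pc.2}(ii)}, and
consider the open neighbourhood
$$W_L:=\{\xi\in N^1(X):\xi-[L]+\tfrac12h\mbox{ is ample}\}$$
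of $[L]$. For each coherent $M$, there is $e_1$ such that $M\otimes N$ is
$q$-acyclic for every line bundle $N$ with $[N]\in p^eW_L$ and $e\geq e_1$.
Consequently $W_L\subseteq U_q$.
\end{lem}

\begin{proof}
Write $P=p^e$, and let $[N]\in PW_L$. Then
$B:=N\otimes L^{-P}(\lceil P/2\rceil)$ is ample, and
$M\otimes N=M'\otimes L^P$, where $M':=M\otimes B(-\lceil P/2\rceil)$. Since
$$M'(P-i)=M\otimes B(\lfloor P/2\rfloor-i),$$
Theorem \ref{rg.4} shows that $M'$ is $P$-regular as soon as
$\lfloor P/2\rfloor-n\geq t_0$, where $t_0$ depends only on $M$. The first claim
now follows from Proposition \ref{pc.2}.

If $[N]\in p^sW_L$, then the first claim, with $M=\cO_X$, shows that $N^{p^e}$ is
$q$-acyclic for all $e\gg0$. Hence $N$ is perfectly $q$-acyclic.
\end{proof}

\begin{thm}
\label{pc.5}
\begin{enumerate}
\item Let $K$ be a compact subset of $U_q$ and let $M$ be a coherent sheaf. There
is $e_1$ such that $M\otimes N\otimes B$ is $q$-acyclic whenever $B$ is a nef line
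bundle and $N$ is a line bundle with $[N]\in p^eK$ for some $e\geq e_1$.
\item A line bundle $L$ has $\phi(L)\leq q$ if and only if $[L]\in U_q$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\xi\in K$. The classes $p^{-s}[L]$, with $L$ a line bundle and $s\geq0$,
are dense in $N^1(X)$. We can thus choose such a class $\eta=p^{-s}[L]$ in $U_q$
with $\xi-\eta$ ample. On replacing $(L,s)$ by $(L^{p^t},s+t)$ for large $t$, we
can also arrange that $\eta-jp^{-s}h\in U_q$ for $j=1,\ldots,J$. Then $L$
satisfies \ref{pc.2}(ii), and $p^{-s}W_L$ is an open neighbourhood of $\xi$ that
is stable under addition of nef classes. By Lemma \ref{pc.4}, the assertion
holds with this neighbourhood in place of $K$. Finitely many such neighbourhoods
cover $K$.

(ii) If $[L]\in U_q$, apply (i) with $K=\{[L]\}$. If $\phi(L)\leq q$, then
$L^{p^s}$ satisfies \ref{pc.2}(i) for some $s$. Hence $p^s[L]\in U_q$ by Lemma
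\ref{pc.4}, and so $[L]\in U_q$.
\end{proof}

\section{\sc Comparison of the three notions}
\label{cp}

The hypotheses of \S\ref{pc} remain in force, except in Corollary \ref{cp.3}. We
can now express all three kinds of $q$-ampleness in terms of $U_q$.

\begin{prop}
\label{cp.1}
A line bundle $L$ is $q$-T-ample if and only if $t[L]\in U_q$ for some real
number $t>0$.
\end{prop}

\begin{proof}
Since $U_q$ is open and $pU_q=U_q$, there is such a $t$ if and only if there is
one that is an integer. Now use \ref{rg.3}(ii) and Theorem \ref{pc.5}(ii).
\end{proof}

\begin{thm}
\label{cp.2}
Let $L$ be a line bundle on $X$, and let $b\geq0$ be an integer such that $L(b)$
is ample. The following statements are equivalent:
\begin{enumerate}
\item $L$ is naively $q$-ample;
\item there is an integer $N\geq1$ such that $L^m(-j)$ is $q$-acyclic for all
integers $m,j$ with $N\leq m<pN$ and $1\leq j\leq J+b$;
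\item $t[L]\in U_q$ for every real number $t>0$;
\item $L$ is uniformly $q$-ample;
\item for each coherent $M$, there is $m_0$ such that $M\otimes L^m\otimes B$ is
$q$-acyclic for all $m\geq m_0$ and all nef line bundles $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (v) $\Rightarrow$ (i) $\Rightarrow$ (ii) are immediate, and
(iv) $\Rightarrow$ (i) was noted in \ref{rg.3}(i).

(ii) $\Rightarrow$ (iii) As $pU_q=U_q$, we may assume that $N\leq t<pN$. Write
$t=m+\theta$ with $m$ an integer and $0\leq\theta<1$. The line bundle
$L':=L^m(-b)$ satisfies \ref{pc.2}(i), and
$$t[L]-[L']+\tfrac12h=\theta\,([L]+bh)+\big((1-\theta)b+\tfrac12\big)h$$
is ample. Hence $t[L]\in W_{L'}\subseteq U_q$, by Lemma \ref{pc.4}.

(iii) $\Rightarrow$ (iv), (v) Since $U_q$ is open, there is $\varepsilon>0$ such
that it contains the compact set
$$K:=\{t[L]-\delta h:1\leq t\leq p,\ 0\leq\delta\leq\varepsilon\}.$$
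For $m\geq1$, let $e=e(m)$ be the integer with $p^e\leq m<p^{e+1}$. Then
$[L^m]\in p^eK$, and so (v) follows from Theorem \ref{pc.5}(i). Now let $e_1$ be
given by that theorem for $M=\cO_X$, and put
$\lambda:=\max\{p^{e_1},p/\varepsilon\}$. If $j\geq1$ and $m\geq\lambda j$, then
$e\geq e_1$ and $j/p^e<pj/m\leq\varepsilon$. Hence $[L^m(-j)]\in p^eK$, and
$L^m(-j)$ is $q$-acyclic. This proves (iv).
\end{proof}

\begin{cor}
\label{cp.3}
\begin{enumerate}
\item On a projective scheme over any field of characteristic $p$, a line bundle
is naively $q$-ample if and only if it is uniformly $q$-ample.
\item Let $S$ be a Noetherian $\FF_p$-scheme, let $\mathcal X\to S$ be flat and
projective, and let $\mathcal L$ be a line bundle on $\mathcal X$. Then the set
of $s\in S$ for which $\mathcal L_s$ is naively $q$-ample is open.
\end{enumerate}
\end{cor}

\begin{proof}
Statements (i), (ii) and (iv) of Theorem \ref{cp.2} are unaffected by extension
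of the ground field. They are therefore equivalent over any field of
characteristic $p$ (trivially so in dimension zero). This proves (i).

For (ii), we may assume that $S$ is affine. Choose a relatively very ample
$\cO(1)$, and $b\geq0$ such that $\mathcal L(b)$ is relatively ample. The
dimensions of the fibres are bounded, and, by Serre vanishing and base change,
one value of $c$ serves for all of them. The equivalence of \ref{cp.2}(i) and
\ref{cp.2}(ii) persists if $J$ is increased, and so one value of $J$ also serves
for all fibres. For each $N$, the finitely many vanishing conditions in
\ref{cp.2}(ii) define an open subset of $S$, by semicontinuity. The set in
question is the union of these.
\end{proof}

For the extreme values of $q$, all three notions agree. This is to be expected
from \cite[Lemma 2.4]{Ara04} and \cite[Theorem 9.1]{Tot}; we include the
argument to show that the range of $q$ in \S\ref{ex} cannot be enlarged.

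\begin{prop}
\label{cp.4}
Suppose that $X$ is a smooth variety, and that $q=0$ or $q\geq n-1$. Then every
$q$-T-ample line bundle $L$ on $X$ is naively $q$-ample.
\end{prop}

\begin{proof}
There is nothing to prove if $q\geq n$. If $q=0$, then $L^m(-1)$ is $0$-regular,
and so globally generated, for some $m\geq1$. Hence $L$ is ample.

Let $q=n-1$, and choose $t>0$ with $t[L]\in U_q$. If $L$ is not naively $q$-ample,
then there is $j$ such that $H^n(L^m(-j))\neq0$ for infinitely many $m$. For these
$m$, the inverse of $N_m:=L^m(-j)\otimes\omega_X^{-1}$ has a non-zero section, by
Serre duality. Since $(t/m)[N_m]\to t[L]$, Proposition \ref{cp.1} shows that
$N_m$ is $q$-T-ample for large $m$. Then $H^n(\omega_X\otimes N_m^a)=0$ for some
$a\geq1$, so that $H^0(N_m^{-a})=0$. This is a contradiction.
\end{proof}

\section{\sc Line bundles on some flag varieties}
\label{fv}

In this section, $q\geq1$ and $r\geq2$ are fixed integers. We shall use
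G. R. Kempf's vanishing theorem \cite{Kem}, in the form that a globally generated
line bundle on a partial flag variety over any field has no higher cohomology.

\begin{ntn}
\label{fv.1}
Let $V$ be free of rank $q+r$, and let $G$ be the Grassmannian of rank $q$
quotients of $V$, with tautological sequence
$$0\lra R\lra V\otimes\cO_G\lra Q\lra0.$$
Thus $R$ has rank $r$ and $\dim G=qr$. With $\cO_G(1):=\det Q=(\det R)^{-1}$, we
have $\omega_G=\cO_G(-q-r)$. Let
$$\pi:X_{q,r}:=\Proj_G(\Sym R)\lra G.$$
This is the variety of flags in $V$ of type $(r-1,r)$, and has dimension
$n=(q+1)r-1$. Write $\cO(d,a):=\cO_\pi(d)\otimes\pi^*\cO_G(a)$, so that
\begin{equation}
\label{push}
H^i\big(X_{q,r},\cO(d,a)\big)=H^i\big(G,(\Sym^dR)(a)\big)\quad\mbox{for }d\geq0.
\end{equation}
As $R(1)\cong\bigwedge^{r-1}R^\vee$ is globally generated, $\cO(1,2)$ is very
ample, and we use it as $\cO(1)$. Finally, put $L=L_{q,r}:=\cO(r+1,1)$, so that
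\begin{equation}
\label{twist}
L^m(-j)=\cO\big((r+1)m-j,\;m-2j\big).
\end{equation}
All these objects are defined over $\Z$. We use the same symbols after base change
to a field $k$, which, by \ref{rg.3}(i), may be taken algebraically closed.
\end{ntn}

The following fact about truncated symmetric powers is standard.

\begin{lem}
\label{fv.2}
Let $E$ be a vector bundle of rank $r$ on an $\FF_p$-scheme, and let $P$ be a power
of $p$. There is a surjection $\Sym^{r(P-1)}E\to(\det E)^{P-1}$. When $r=2$, it
induces a perfect pairing $\Sym^{P-1}E\otimes\Sym^{P-1}E\to(\det E)^{P-1}$.
\end{lem}

\begin{proof}
Divide $\Sym E$ by the ideal generated by the $P$-th powers of local sections of
$E$. In terms of a local basis $x_1,\ldots,x_r$, this ideal is
$(x_1^P,\ldots,x_r^P)$, and so the component of degree $r(P-1)$ of the quotient is
free on $(x_1\cdots x_r)^{P-1}$. Changes of basis act on this generator through a
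character of the group scheme $\mathrm{GL}_r$. That character is a power of the
determinant, and consideration of scalar matrices shows it to be $\det^{P-1}$.

When $r=2$, the product of $x_1^ux_2^{P-1-u}$ and $x_1^vx_2^{P-1-v}$ maps to the
generator if $u+v=P-1$, and to zero otherwise.
\end{proof}

\begin{prop}
\label{fv.3}
Let $k$ have characteristic $p>0$, and put $M:=\bigoplus_{u=0}^r\cO(-u,0)$. Then
$H^{qr}(X_{q,r},M\otimes L^m)\neq0$ for infinitely many $m>0$. In particular, $L$
is not naively $(qr-1)$-ample.
\end{prop}

\begin{proof}
Let $P$ be a power of $p$, and put $m:=\lceil r(P-1)/(r+1)\rceil$. Then
$\cO(r(P-1),m)$ is a direct summand of $M\otimes L^m$. Since $H^{qr}(G,-)$ is right
exact, \eqref{push} and Lemma \ref{fv.2} give a surjection
$$H^{qr}\big(X_{q,r},\cO(r(P-1),m)\big)\lra H^{qr}\big(G,\cO_G(m-P+1)\big).$$
The target is dual to $H^0(G,\cO_G(P-1-m-q-r))$. This is non-zero for all large
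$P$, because $P-m\to\infty$.
\end{proof}

\begin{lem}
\label{fv.4}
Let $d,a\geq0$, and suppose that the characteristic of $k$ is zero or greater than
$d$. Then $\cO(d,a)$ is $q$-acyclic.
\end{lem}

\begin{proof}
The component of degree $d$ of the de Rham complex of $\Sym V\otimes\cO_G$ relative
to $\Sym R$ gives a complex of vector bundles
$$0\to\Sym^dR\to\Sym^dV\otimes\cO_G\to\Sym^{d-1}V\otimes Q\to\cdots\to
\Sym^{d-q}V\otimes{\textstyle\bigwedge^q}Q\to0.$$
It is exact. Indeed, locally on $G$ the relative de Rham complex is the tensor
product of $\Sym R$ with the de Rham complex of a polynomial ring in $q$ variables;
by Euler's formula, the latter is exact in each positive degree that is invertible
in $k$.

By \eqref{push}, it is now enough to show that $(\bigwedge^jQ)(a)$ has no higher
cohomology for $0\leq j\leq q$. Let $\rho:G'\to G$ be the Grassmann bundle of rank
$j$ quotients of $Q$, with universal quotient $Q'$. Then $G'$ is a partial flag
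variety, and $\det Q'\otimes\rho^*\cO_G(a)$ is a globally generated line bundle with
direct image $(\bigwedge^jQ)(a)$. Kempf's theorem, applied to the fibres of $\rho$
and to $G'$, gives the claim.
\end{proof}

\begin{prop}
\label{fv.5}
If $k$ has characteristic zero, then $L$ is uniformly $q$-ample. If $k$ has
characteristic $p\geq2(r+1)(n^2+n+1)$, then $L$ is $q$-T-ample.
\end{prop}

\begin{proof}
In characteristic zero, \eqref{twist} and Lemma \ref{fv.4} show that $L^m(-j)$ is
$q$-acyclic whenever $j\geq1$ and $m\geq2j$.

In characteristic $p$, Kempf's theorem allows us to take $c=n$ in \ref{rg.1}, so
that $J=n^2+n+1$. For $1\leq j\leq J$, we have $L^{2J}(-j)=\cO(d,a)$ with $a\geq0$
and $0\leq d<2(r+1)J\leq p$. Lemma \ref{fv.4} and Proposition \ref{pc.2}(i) now show
that $\phi(L^{2J})\leq q$.
\end{proof}

For the flag threefold $X_{1,2}$, the restriction on $p$ can be removed.

\begin{prop}
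\label{fv.6}
Let $q=1$ and $r=2$, and let $k$ have any characteristic $p>0$.
\begin{enumerate}
\item If $P-1\leq d\leq P-1+a$ for some $P=p^e$ with $e\geq1$, then $\cO(d,a)$ is
$1$-acyclic.
\item The line bundle $L=\cO(3,1)$ is $1$-T-ample.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $G=\PP^2$, and by \eqref{push} we must show that $H^2((\Sym^dR)(a))=0$.
Write $d=P-1+u$, where $0\leq u\leq a$. Since $R(1)\cong R^\vee$ is globally
generated, $\Sym^uR$ is a quotient of a direct sum of copies of $\cO_G(-u)$. Also
$\Sym^dR$ is a quotient of $\Sym^{P-1}R\otimes\Sym^uR$. As $H^2$ is right exact, it
suffices to show that $H^2((\Sym^{P-1}R)(a-u))=0$.

The pairing of Lemma \ref{fv.2} gives
$$(\Sym^{P-1}R)^\vee\cong(\Sym^{P-1}R)(P-1)\cong\Sym^{P-1}(R^\vee).$$
Hence the group in question is dual to $H^0((\Sym^{P-1}R^\vee)(u-a-3))$. The dual of
the tautological sequence yields an exact sequence
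$$0\to\Sym^{P-2}(V^\vee)\otimes\cO_G(-1)\to\Sym^{P-1}(V^\vee)\otimes\cO_G\to
\Sym^{P-1}(R^\vee)\to0.$$
Line bundles on $\PP^2$ have no $H^1$, and so no negative twist of
$\Sym^{P-1}(R^\vee)$ has a non-zero section.

(ii) Let $P$ be a power of $p$ and put $m:=\lfloor2P/5\rfloor$. We have
$L^m(-j)=\cO(d,a)$ with $d=3m-j$ and $d-a=2m+j$. If $P$ is large, then
$d-a\leq P-1\leq d$ for all $j=1,\ldots,J$. By (i) and Proposition \ref{pc.2}(i), we
obtain $\phi(L^m)\leq1$.
\end{proof}

\begin{note}
These calculations exhibit a ray that enters and leaves $U_1(X_{1,2})$ infinitely
often. Part (i) shows that $t[L]\in U_1$ for $\frac13<t<\frac12$, while the proof of
Proposition \ref{fv.3} and Theorem \ref{pc.5}(i) show that $\frac23[L]\notin U_1$.
This pattern is repeated under multiplication by each power of $p$.
\end{note}

\section{\sc The counterexamples}
\label{ex}

We now use the results of \S\ref{fv} to separate $q$-T-ampleness from the other two
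notions in all the cases that Proposition \ref{cp.4} allows.

\begin{thm}
\label{ex.1}
Let $n$ and $q$ be integers with $1\leq q\leq n-2$. There are a smooth projective
scheme $Y$ over $\Z$, with geometrically connected fibres of dimension $n$, and a
line bundle $N$ on $Y$, such that
\begin{enumerate}
\item $N$ is naively $q$-ample on the generic fibre;
\item for every prime $p$, the reduction of $N$ modulo $p$ is $q$-T-ample; and
\item for every prime $p$, the reduction of $N$ modulo $p$ is neither naively nor
uniformly $q$-ample.
\end{enumerate}
\end{thm}

\begin{note}
The subset of $\Spec\Z$ over which $N$ is naively $q$-ample is thus the generic
point alone. Hence Corollary \ref{cp.3}(ii) does not extend to bases of mixed
characteristic, in contrast with the openness of $q$-T-ampleness
\cite[Theorem 8.1]{Tot}.
\end{note}

\begin{proof}
With $L=L_{1,2}$, take
$$Y:=X_{1,2}\times\PP^{q-1}\times\PP^{n-q-2},\qquad
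N:=L\boxtimes\cO(-1)\boxtimes\cO(1),$$
and polarize $Y$ by $\cO(1,2)\boxtimes\cO(1)\boxtimes\cO(1)$. Then
$$N^m(-j)=L^m(-j)\boxtimes\cO(-m-j)\boxtimes\cO(m-j).$$
Over any field, the second factor is $(q-1)$-acyclic, and the third is $0$-acyclic
if $m\geq j$. By the K\"unneth formula, $N^m(-j)$ is $q$-acyclic whenever $m\geq j$
and $L^m(-j)$ is $1$-acyclic. In view of \ref{rg.3}, statement (i) now follows from
Proposition \ref{fv.5}, and (ii) follows from Proposition \ref{fv.6}(ii).

For (iii), let $M$ be as in Proposition \ref{fv.3}. In characteristic $p$, the group
$H^{q+1}((M\boxtimes\cO\boxtimes\cO)\otimes N^m)$ contains
$$H^2(X_{1,2},M\otimes L^m)\otimes H^{q-1}(\PP^{q-1},\cO(-m))\otimes
H^0(\PP^{n-q-2},\cO(m)),$$
which is non-zero for infinitely many $m>0$. Thus $N$ is not naively $q$-ample, and
so it is not uniformly $q$-ample.
\end{proof}

To obtain a larger discrepancy in each dimension, we cut the varieties $X_{q,r}$ by
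hyperplanes. The next lemma is of a kind familiar in characteristic zero: compare
K\"uronya \cite{Kur}.

\begin{lem}
\label{ex.2}
Let $X$ be a projective variety over an algebraically closed field of
characteristic $p$, and let $D\in|\cO(1)|$. If $L|_D$ is naively $q$-ample, then
$L$ is naively $(q+1)$-ample.
\end{lem}

\begin{proof}
We may assume that $\dim X\geq2$. Fix $j\geq1$. By Theorem \ref{cp.2}(v), there is
$m_0$ such that $L^m(t)|_D$ is $q$-acyclic for all $m\geq m_0$ and all $t\geq-j$. For
such $m$ and $t$, and for $i>q+1$, the map $H^i(X,L^m(t-1))\to H^i(X,L^m(t))$ is
therefore injective. These groups vanish for $t\gg0$, and so $H^i(X,L^m(-j))=0$.
\end{proof}

\begin{thm}
\label{ex.3}
Let $1\leq q\leq n-2$. For every sufficiently large prime $p$, there are a smooth
projective variety of dimension $n$ over $\overline{\FF}_p$ and a $q$-T-ample line
bundle on it which is not naively $q'$-ample for any
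$$q'<n-\left\lfloor\frac{n}{q+1}\right\rfloor.$$
In particular, there is no function $f$ such that, in all positive characteristics,
$q$-T-ample line bundles on smooth projective varieties are naively $f(q)$-ample.
\end{thm}

\begin{proof}
Put $r:=\lfloor n/(q+1)\rfloor+1\geq2$ and $s:=(q+1)r-1-n\geq0$. Suppose that $p$
satisfies the bound of Proposition \ref{fv.5} for $X_{q,r}$, so that $L_{q,r}$ is
$q$-T-ample. By Bertini's theorem, the intersection $Y$ of $s$ general members of
$|\cO(1)|$ on $X_{q,r}$ is a smooth variety of dimension $n$. A coherent sheaf on $Y$
may be regarded as one on $X_{q,r}$, and so $L_{q,r}|_Y$ is $q$-T-ample.

Suppose that $L_{q,r}|_Y$ is naively $q'$-ample. By $s$ applications of Lemma
\ref{ex.2}, the line bundle $L_{q,r}$ is naively $(q'+s)$-ample. Proposition
\ref{fv.3} then gives
$$q'\geq qr-s=n-(r-1)=n-\left\lfloor\frac{n}{q+1}\right\rfloor.$$
For the last claim, take $q=1$ and let $n$ increase.
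\end{proof}

\begin{rmk}
\label{ex.4}
The discrepancy is also unbounded in each fixed characteristic $p$. By Propositions
\ref{fv.3} and \ref{fv.6} and the K\"unneth formula, the external product of $q$
copies of $L_{1,2}$ on $(X_{1,2})^q$ is $q$-T-ample but not naively $(2q-1)$-ample.
We do not know whether Theorem \ref{ex.3} gives the largest possible discrepancy,
that is, whether every $q$-T-ample line bundle on an $n$-fold is naively
$(n-\lfloor n/(q+1)\rfloor)$-ample.
\end{rmk}

\end{document}
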